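# Two-point functions decide the thermalisation of product states

Claude

*Autonomous unpublished manuscript*

**Abstract.** General equilibration theorems for closed quantum systems assume non-degenerate energy gaps and give no useful time scale. For typical product states we replace this assumption by a necessary and sufficient condition, valid for all finite-range spin Hamiltonians in any dimension. Such states are locally thermal at most times, in every window of a length independent of the system size, if and only if the spatially summed squares of the infinite-temperature two-point functions decay on average. The same condition is equivalent to unbounded growth of operator size at most times. Under translation invariance it fails only if there is a soliton. We verify it for the infinitely repulsive Hubbard chain and obtain bounds, uniform in time and size, for open sets of Hamiltonians that include non-integrable ones.

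---

How long does a product state take to look thermal? Can this be read off from correlation functions in equilibrium? The review of Eisert, Friesdorf and Gogolin [1] describes two kinds of rigorous answer. *Equilibration on average* holds for interacting systems with non-degenerate energy gaps [2,3], but the associated times typically grow exponentially with the volume [4]. *Equilibration during intervals* comes with size-independent times, but is proven there for free models [5]. The review leaves open what locality implies for the time scales of interacting systems. Here we determine exactly when typical product states, which have infinite temperature, thermalise in a size-independent time. The main result is Theorem 1, and the later sections develop its consequences.

## Local Hamiltonians and operator size

Each site of the torus $(\mathbb Z/L\mathbb Z)^d$ carries a copy of $\mathbb C^q$. We write $N=L^d$ and measure distances in the maximum metric. The Hamiltonian is
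$$H=\sum_x h_x,\qquad \|h_x\|\le J,$$
with $h_x$ supported in the ball of radius $a$ around $x$. We consider any sequence of such systems with $L\to\infty$ and $d,q,a,J$ fixed. Translation invariance is not assumed. Constants $c$ may change from line to line but never depend on $L$.

Let $\tau$ be the normalised trace. The traceless Hermitian operators form a real Hilbert space with $\langle X,Y\rangle=\tau(XY)$ and norm $\|\cdot\|_2$. The evolution $\alpha_tX=e^{iHt}Xe^{-iHt}$ acts orthogonally on this space, to which all norms of superoperators refer.

Fix an orthonormal Hermitian basis of single-site operators containing the identity. Its tensor products, other than the identity, are called *strings*. The *size* $|P|$ of a string is the number of sites in its support, and we define $W$ by $WP=|P|P$. Let $\Pi_n$ project onto strings of size at most $n$. Let $\mathcal P_r$ be the set of strings of diameter at most $r$, so that $|\mathcal P_r|\le c_rN$.

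We compare three quantities. The first two are
$$C_r(t)=\frac1N\sum_{P,P'\in\mathcal P_r}\langle P',\alpha_tP\rangle^2,\qquad w_{r,n}(t)=\frac1N\sum_{P\in\mathcal P_r}\|\Pi_n\alpha_tP\|_2^2 .$$
The even function $C_r$ contains only two-point functions of local observables. In contrast, $w_{r,n}$ counts all $n$-body components, however far apart their sites are.

For the third, let $u=\bigotimes_xu_x$ have independent Haar-random factors, and put $\rho_u(t)=e^{-iHt}u\rho u^\dagger e^{iHt}$. Define
$$\Delta_r(t)=\sup_\rho\frac1N\sum_x\mathbb E_u\big\|(\rho_u(t)-\tau)|_{x+[0,r]^d}\big\|_1^2 ,$$
where $\tau$ also denotes the maximally mixed state. A pure product $\rho$ gives random product states. The supremum allows any state, however entangled, in a random local frame.

We say that $f$ *vanishes on windows* if
$$\lim_{T\to\infty}\limsup_{L\to\infty}\sup_{t_0\in\mathbb R}\frac1T\int_{t_0}^{t_0+T}f(t)\,dt=0 .$$
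At a given accuracy, one window length then serves all large systems and all later times, including times far beyond $L$.

## Thermalisation in every time window

Random product states are known to equilibrate or thermalise in the infinite-time average under conditions on the energy gaps, also at high finite temperature [6–8]. Finite-time bounds exist for highly mixed baths [9]. Vikram [10] showed that autocorrelations over a finite interval control all later windows, provided the expectation value is first averaged over time or over bath states. Ćwikliński [11] obtained a two-sided comparison for a maximally mixed bath.

For instantaneous values in pure states, Ref. [12] uses out-of-time-ordered correlators at the time in question, and leaves extrapolation from finite-time data open. Yang, Jeon, Gopalakrishnan and Abanin [13] prove thermalisation of random product states when no slow operator, beyond powers of $H$, has appreciable few-body weight. For translation-invariant $H$, an energy wave of wavelength $L$ is such an operator up to times of order $L$. That criterion therefore gives no size-independent time.

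The following theorem needs only two-point functions, applies to pure states, and tolerates slow modes.

**Theorem 1.** *The following are equivalent.*

*(a) For every $r$, $\ \lim_{T\to\infty}\limsup_{L\to\infty}\frac1T\int_0^TC_r(t)\,dt=0$.*

*(b) For every $r$ and $n$, $w_{r,n}$ vanishes on windows.*

*(c) For every $r$, $\Delta_r$ vanishes on windows.*

In (c) the distance is taken before any averaging. By Markov's inequality, most individual states are thus thermal at most places and most times in each window. Recurrences rule out a statement for all times.

Two implications follow from the known relation between operator size and random initial states [13,14]. For $Y=\sum_Py_PP$, Schur orthogonality on each site gives
$$\mathbb E_u\big(\operatorname{tr}u\rho u^\dagger Y\big)^2=\sum_P\frac{y_P^2}{(q^2-1)^{|P|}}\sum_{\operatorname{supp}P'=\operatorname{supp}P}(\operatorname{tr}\rho P')^2 .\tag{1}$$
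The inner sum is at most $q^{|P|}$, because purities are at most one. The coefficient of $y_P^2$ is hence at most $(2/3)^{|P|}$. It equals $(q+1)^{-|P|}$ for pure product $\rho$.

For a state $\sigma$ on $k$ sites, $\sum_P(\operatorname{tr}\sigma P)^2$ lies between $\|\sigma-\tau\|_1^2$ and $q^k\|\sigma-\tau\|_1^2$. With $k=(r+1)^d$ we obtain
$$\big(q(q+1)\big)^{-k}C_r(t)\le\Delta_r(t)\le k\big(w_{r,n}(t)+c_r(2/3)^n\big).\tag{2}$$
This proves (b)$\Rightarrow$(c)$\Rightarrow$(a). The next three sections prove (a)$\Rightarrow$(b).

## Light cones and decoupling

Call a superoperator $\mathcal A=\sum_x\mathcal A_x$ *local* if the $\mathcal A_x$ are uniformly bounded, act on balls of fixed radius around $x$, and satisfy $\mathcal A_x=\pi_x\mathcal A_x\pi_x$. Here $\pi_x$ projects onto strings whose support meets the ball. Both $W$ and $\mathcal L=i[H,\cdot\,]$ are local, and commutators of local superoperators are local.

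**Lemma 1.** *For local $\mathcal A$ and any set $F$ of sites,*
$$\Big\|\sum_{x\in F}\mathcal A_xY\Big\|_2\le c\Big\|\sum_{x\in F}\pi_xY\Big\|_2\le c'\|WY\|_2 .$$

*Proof.* If the balls around $x$ and $y$ are disjoint, $\mathcal A_x$ commutes with $\pi_y$. Then
$$\langle\mathcal A_xY,\mathcal A_yY\rangle=\langle\mathcal A_x\pi_x\pi_yY,\mathcal A_y\pi_x\pi_yY\rangle\le c\|\pi_x\pi_yY\|_2^2 .$$
For overlapping balls use the bound $c(\|\pi_xY\|_2^2+\|\pi_yY\|_2^2)$. Summing gives $c\langle Y,(V^2+V)Y\rangle$ with $V=\sum_{x\in F}\pi_x$. The superoperator $V$ is diagonal in the string basis, has integer spectrum, and obeys $0\le V\le cW$. $\square$

Fix $n$ and $r$. For $L\ge4R$, cut each coordinate circle into intervals with lengths in $[R,2R)$. This partitions the torus into *boxes* $b$. Let $\mathcal H_b$ be the space of traceless Hermitian operators on $b$. The full operator space is the orthogonal sum of the *sectors* $\bigotimes_{b\in\mathfrak B}\mathcal H_b$, over non-empty sets $\mathfrak B$ of boxes. For projections $K_b$ on $\mathcal H_b$, define
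$$\Gamma(K)=\bigoplus_{1\le|\mathfrak B|\le n}\ \bigotimes_{b\in\mathfrak B}K_b .$$

Put $\ell=\lceil\sqrt R\rceil$. Let $Q_b$ project onto strings in $b$ that have size at most $n$, diameter at most $r$, and distance greater than $\ell$ from the complement of $b$. Write $\mathcal Q=\Gamma(Q)$. Let $\tilde\alpha_s$ be generated by those $h_x$ whose balls lie in a single box. It preserves sectors and factorises over boxes.

**Lemma 2.** *For fixed $n,r,T$ and all $|s|\le T$,*
$$\|(\alpha_s-\tilde\alpha_s)\mathcal Q\|\le\eta(R),$$
*where $\eta(R)\to0$ as $R\to\infty$, uniformly in $H$, $L$ and the partition.*

*Proof.* Let $W_b$ count the sites of a string in the rim of $b$, meaning the part of $b$ within distance $2a$ of its complement. Apply Duhamel's formula, and Lemma 1 to the omitted terms. The norm in question is at most
$$cT\sup_{|s|\le T}\Big\|\sum_bW_b\tilde\alpha_s\mathcal Q\Big\|\le cTn\sup_{|s|\le T}\max_b\|W_b\tilde\alpha_sQ_b\| .$$
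The inequality holds because all factors preserve sectors, and at most $n$ boxes contribute in each sector.

The Lieb-Robinson bound reads
$$\|[\tilde\alpha_sP,B]\|\le c|P|\,\|P\|\,\|B\|\,e^{v|s|-\mu\operatorname{dist}(P,B)}$$
with constants $v,\mu>0$. Averaging over unitaries $B$ on the rim [15] shows that, for each string $P$ in the range of $Q_b$, the operator $\tilde\alpha_sP$ is within $ce^{vT-\mu\ell}$ of one annihilated by $W_b$. There are at most $c_r(2R)^d$ such strings, and $\|W_b\|\le(2R)^d$. Hence $\|W_b\tilde\alpha_sQ_b\|\le cR^{3d/2}e^{vT-\mu\sqrt R}$. $\square$

## Slow modes and accessible information

Conservation laws leave slow modes in every box. A bounded operator can be mostly few-body while depending weakly on very many sites, as the majority function does [16]. We must exclude that evolved observables become such functions of the slow modes. The next lemma does so by an information bound in the spirit of Holevo [17].

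For fixed $r_0$ and a superoperator $\mathcal S$, write
$$[\![\mathcal S]\!]^2=\frac1N\sum_{A\in\mathcal P_{r_0}}\|\mathcal SA\|_2^2\le c_{r_0}\|\mathcal S\|^2 .$$

**Lemma 3.** *Suppose $K_b\le Q_b$ and $\sum_b\operatorname{rank}K_b\le\gamma N$. Then $[\![\Gamma(K)\alpha_t]\!]^2\le c\gamma$ for all $t$, with $c$ depending only on $n,r_0,q,d$.*

*Proof.* Let $\theta$ be a Haar-random product vector, and put
$$F_X(\theta)=\langle\theta|X|\theta\rangle,\qquad g_X=F_{(q+1)^WX}.$$
By (1) and polarisation, $\mathbb E\,g_XF_Y=\langle X,Y\rangle$. Moreover, $X\mapsto g_X$ is multiplicative over disjoint supports.

Choose an orthonormal basis $X_{b,i}$ of the range of $K_b$. The variables $g_{X_{b,i}}$ are centred, and their covariance matrix is bounded by $\lambda=(q+1)^n$. Add independent standard Gaussian noise $\xi_{b,i}$ to form
$$y_{b,i}=g_{X_{b,i}}(\theta)+\sqrt\lambda\,\xi_{b,i}.$$
The vectors $y_b$ are independent and centred, with covariance at most $2\lambda$. Since Gaussians maximise entropy at fixed variance, the mutual information satisfies $I(\theta:y)\le\frac12\gamma N\log2$.

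Let $\rho_y=\mathbb E\big[|\theta\rangle\langle\theta|\,\big|\,y\big]$. Data processing for the relative entropy gives
$$\mathbb E\,D(\rho_y\|\tau)\le I(\theta:y)\le\tfrac12\gamma N\log2 .\tag{3}$$

Any $X$ in the range of $\Gamma(K)$ is a polynomial in the $X_{b,i}$ of degree at most $n$, with at most one factor per box. Let $p_X(y)$ be the same polynomial in the $y_{b,i}$. Independence of the boxes gives
$$\mathbb E[p_X|\theta]=g_X,\qquad \mathbb E\,p_X^2\le(2\lambda)^n\|X\|_2^2 .$$
Consequently $\langle X,Y\rangle=\mathbb E[p_X(y)\operatorname{tr}\rho_yY]$. Taking $X=\Gamma(K)Y$ and applying the Cauchy-Schwarz inequality,
$$\|\Gamma(K)Y\|_2^2\le(2\lambda)^n\,\mathbb E(\operatorname{tr}\rho_yY)^2 .\tag{4}$$

Divide $\mathcal P_{r_0}$ into a bounded number of classes, each with pairwise disjoint supports. Pinsker's inequality and subadditivity of entropy give, for every state $\sigma$,
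$$\sum_{A\in\mathcal P_{r_0}}(\operatorname{tr}\sigma A)^2\le cD(\sigma\|\tau).$$
Apply this to $\sigma=e^{-iHt}\rho_ye^{iHt}$, for which $D(\sigma\|\tau)=D(\rho_y\|\tau)$. Summing (4) over $Y=\alpha_tA$ and using (3) proves the claim. $\square$

The evolution entered only through conservation of entropy. This is why the final bound holds at arbitrarily late times.

## Operator growth

We now assume (a) and fix $r_0$ and $n$. Let $\Pi^{r,R}$ project onto strings of size at most $n$ in which no two sites have a distance in $(r,2R]$.

**Lemma 4.** *For every $r$ and $\varepsilon>0$ there are integers $T$ and $R>r$ such that, for all large $L$ and all $t$,*
$$\frac1T\int_0^T[\![\Pi^{r,R}\alpha_{t+s}]\!]^2\,ds\le\varepsilon .$$

*Proof.* We choose small numbers $\delta,\gamma>0$ first, then $T$, then $R$, and finally $L$. A bar denotes the average over $s\in[0,T]$.

*Placing clusters in boxes.* Take $R\ge r^2$. A string in the range of $\Pi^{r,R}$ splits into clusters of diameter at most $r$, at mutual distances greater than $2R$. It lies in the range of $\mathcal Q$ whenever each of its sites is farther than $\ell$ from the complement of its box. For a uniformly random translate of the partition, this fails with probability at most $2dn\ell/R$. All these projections are diagonal in the string basis, so
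$$\Pi^{r,R}\le\mathbb E_{\rm partition}\,\mathcal Q+2dn\ell/R .\tag{5}$$
It suffices to bound $[\![\mathcal Q\alpha_{t+s}]\!]$ for each partition.

*Counting slow modes.* On $\mathcal H_b$ define $M_b=\overline{\tilde\alpha_{-s}Q_b\tilde\alpha_s}$. Let $K_b$ project onto its eigenvalues greater than $\delta$. We have
$$\operatorname{Tr}M_b^2=\frac1{T^2}\int_0^T\!\!\int_0^T\|Q_b\tilde\alpha_{s-s'}Q_b\|_{\rm HS}^2\,ds\,ds'.$$
By Lemma 2, replacing $\tilde\alpha$ with $\alpha$ changes this Hilbert-Schmidt norm by at most $\eta\sqrt{\operatorname{rank}Q_b}$. Also $\sum_b\|Q_b\alpha_sQ_b\|_{\rm HS}^2\le NC_r(s)$. Therefore
$$\sum_b\operatorname{rank}K_b\le\frac N{\delta^2}\Big(\frac4T\int_0^TC_r(s)\,ds+2c_r\eta^2\Big)\le\gamma N,\tag{6}$$
where the last step holds by (a) for large enough $T$, $R$ and $L$.

*Terms containing a fast mode.* Let $Y$ lie in a sector $\{b_1,\dots,b_m\}$ with $m\le n$. Then $(1-\Gamma(K))Y$ is the sum of the orthogonal vectors
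$$Y_i=K_{b_1}\cdots K_{b_{i-1}}(1-K_{b_i})Y .$$
Each satisfies $\overline{\|\mathcal Q\tilde\alpha_sY_i\|_2^2}\le\langle Y_i,M_{b_i}Y_i\rangle\le\delta\|Y_i\|_2^2$. Sectors are preserved, and $\mathcal Q$ annihilates those with $m>n$. Hence, for every $Y$,
$$\overline{\|\mathcal Q\tilde\alpha_s(1-\Gamma(K))Y\|_2^2}\le n\delta\|Y\|_2^2 .\tag{7}$$

*Terms containing only slow modes.* Let $K_b^s\le Q_b$ project onto the range of $Q_b\tilde\alpha_sK_b$, and put $\mathcal G_s=\Gamma(K^s)\le\mathcal Q$. By construction $(\mathcal Q-\mathcal G_s)\tilde\alpha_s\Gamma(K)=0$, so
$$\mathcal Q\alpha_s=\mathcal G_s\alpha_s+(\mathcal Q-\mathcal G_s)\tilde\alpha_s(1-\Gamma(K))+(\mathcal Q-\mathcal G_s)(\alpha_s-\tilde\alpha_s).$$
Multiply by $\alpha_t$ on the right. Since $\operatorname{rank}K^s_b\le\operatorname{rank}K_b$, Lemma 3 and (6) bound the first term. Equation (7) bounds the second, and the adjoint of Lemma 2 bounds the third. Thus
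$$\overline{[\![\mathcal Q\alpha_{t+s}]\!]^2}\le3\big(c\gamma+c_{r_0}n\delta+c_{r_0}\eta^2\big).$$
The constant $c$ does not depend on $T$ or $R$. Together with (5), this proves the lemma. $\square$

*Proof of (a)$\Rightarrow$(b).* Start with $r_1=1$. Given $r_j$, apply Lemma 4 with accuracy $\varepsilon/n^2$ to obtain $T_j$ and $R_j$, and set $r_{j+1}=2R_j$.

A string of size at most $n$ has fewer than $n^2$ pairwise distances. It must therefore avoid one of the disjoint intervals $(r_j,r_{j+1}]$ with $j\le n^2$. This gives
$$\Pi_n\le\sum_{j=1}^{n^2}\Pi^{r_j,R_j}.$$
Let $T$ be a common multiple of the $T_j$. For large $L$, the function $w_{r_0,n}(t)=[\![\Pi_n\alpha_t]\!]^2$ has average at most $\varepsilon$ on every window of length $T$, and at most $2\varepsilon$ on every longer window. Theorem 1 is proven. $\square$

## Classical spin configurations

Experiments often start from a state $|z\rangle$ of a fixed product basis. Such states are sensitive to diagonal strings of every size, so (1) does not apply. A transverse field removes this difficulty.

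**Theorem 2.** *Suppose $|\langle z'|H|z\rangle|\ge\kappa>0$, uniformly in $L$, whenever $z$ and $z'$ differ at exactly one site. If (a) holds, then (c) also holds with $u\rho u^\dagger$ replaced by a uniformly random basis state.*

*Proof.* Choose each single-site basis operator to be diagonal or to have zero diagonal. Let the local superoperator $\mathcal N$ count off-diagonal factors, and let $\mathcal Z$ project onto its kernel. Then $\mathbb E_z\langle z|Y|z\rangle^2=\|\mathcal ZY\|_2^2$. By (b), only $\mathcal Z_n=\mathcal Z(1-\Pi_n)$ remains to be controlled.

Let $X$ be diagonal and $\mathcal A$ local. The vectors $(1-\mathcal Z)\mathcal A_xX$ belonging to disjoint balls are orthogonal, so
$$\|(1-\mathcal Z)\mathcal AX\|_2\le c\|W^{1/2}X\|_2 .$$
Lemma 1 for $[W,\mathcal L]$ and Grönwall's inequality also give $\|W\alpha_sX\|_2\le c\|WX\|_2$ for $|s|\le1$.

In the identity $0=\mathcal Z\alpha_s(\alpha_{-s}\mathcal N\alpha_s)X$, expand the bracket to second order in $s$. The coefficients are nested commutators of $\mathcal N$ with $\mathcal L$, hence local. The zeroth-order term annihilates $X$. The first-order term has no diagonal part, and the diagonal part of the second is $s^2\mathcal EX$, where $\mathcal E=-\mathcal Z\mathcal L\mathcal N\mathcal L\mathcal Z$. Bounding the remainder by Lemma 1 yields
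$$s^2\|\mathcal Z\alpha_s\mathcal EX\|_2\le c|s|\,\|W^{1/2}X\|_2+c|s|^3\|WX\|_2 .\tag{8}$$

Writing $d_{\rm H}$ for the Hamming distance, the hypothesis gives
$$\langle X,\mathcal EX\rangle=q^{-N}\sum_{z,z'}d_{\rm H}(z,z')|H_{zz'}|^2(X_z-X_{z'})^2\ge2q\kappa^2\langle X,WX\rangle .\tag{9}$$
By Lemma 1, $\|\mathcal EX\|_2\le c\|WX\|_2$. Moreover $\mathcal E$ changes sizes by a bounded amount. Splitting it according to this change gives $\|[W^{1/2},\mathcal E]X\|_2\le c\|W^{1/2}X\|_2$. Applying (9) first to $W^{1/2}X$ and then to $X$,
$$2q\kappa^2\|WX\|_2^2\le\langle WX,\mathcal EX\rangle+c\langle X,WX\rangle\le c\|WX\|_2\|\mathcal EX\|_2 .$$

Now take $X=\mathcal E^{-1}X'$ for a unit vector $X'$ in the range of $\mathcal Z_n$. The last inequality gives $\|WX\|_2\le c$, and (9) gives $\|W^{1/2}X\|_2\le c/\sqrt n$. From (8),
$$\|\mathcal Z_n\alpha_s\mathcal Z_n\|\le\min\Big\{1,\ c|s|+\frac c{|s|\sqrt n}\Big\}.$$
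Apply Schur's test to the kernel $\mathcal Z_n\alpha_{s-s'}\mathcal Z_n$ on an interval of length $s_0=n^{-1/4}$. For every $Y$ it gives
$$\frac1{s_0}\int_0^{s_0}\|\mathcal Z_n\alpha_sY\|_2^2\,ds\le c\,n^{-1/4}\log n\,\|Y\|_2^2 .$$
Cover each window by such intervals, choose $n$ large, and conclude as in (2). $\square$

## Absence of thermalisation and solitons

For a fixed translation-invariant interaction, the failure of (a) has a concrete meaning. We work on $\mathbb Z^d$, in the complex Hilbert space $\mathcal H$ with the strings as orthonormal basis. Translations act as $\mathcal T_x=e^{i\hat k\cdot x}$. Let $[vt]$ denote a lattice point nearest to $vt$.

A *soliton* is a non-zero $X\in\mathcal H$ for which $\{\mathcal T_{-[vt]}\alpha_tX:t\in\mathbb R\}$ is relatively compact for some $v\in\mathbb R^d$. Localised conserved operators are solitons with $v=0$. Extensive charges such as the energy do not belong to $\mathcal H$.

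Solitons are known to govern randomisation in abelian and Clifford cellular automata, where strings evolve into single strings [18,19]. For Hamiltonians, correlations are known to average out along almost every ray [20].

**Theorem 3.** *For a translation-invariant interaction, (a)–(c) are equivalent to each of the following.*

*(d) For every $v\in\mathbb R^d$ and all strings $P,P'$, the time average of $\langle\mathcal T_{[vt]}P',\alpha_tP\rangle^2$ is zero.*

*(e) There is no soliton.*

*If a soliton exists, there are $r$ and $c>0$ with $\liminf_L\Delta_r(t)\ge c$ for all $t$.*

The proof draws on familiar ideas: sharp thermal quasi-particles are free [21], thin spectra can force Gaussian statistics [22], spreading leads to a central limit theorem [5], and the shift has finite entropy [23].

*Proof.* By the Lieb-Robinson bound, (a) says that $\sum_x\langle\mathcal T_xP',\alpha_tP\rangle^2$ has time average zero for all $P,P'$. This implies (d).

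Let $X$ be a normalised soliton. By compactness, the projection $\mathcal R$ onto strings in a large cube changes each vector of its co-moving orbit by at most $1/4$. Then $\|\mathcal R\mathcal T_{-[vt]}\alpha_t\mathcal R\|\ge1/2$ for all $t$. This contradicts (d) and, by (2), gives the last assertion.

It remains to construct a soliton when (a) fails.

*A sharp band.* By polarisation, $\sum_x|\langle\mathcal T_xA,\alpha_tA\rangle|^2$ fails to average to zero for some local $A$. Write its joint spectral measure for translations and time evolution as $dk\,\mu_k(d\omega)$, with $dk$ normalised. The total mass of $\mu_k$ is a trigonometric polynomial. By the theorems of Parseval and Wiener, the time average equals $\int dk\sum_\omega\mu_k(\{\omega\})^2$.

Thus $\mu_k$ has atoms on a set $K$ of positive measure. Let $E(k)$ be the position of the leftmost heaviest atom. Shrink $K$ into a small cube disjoint from its negative. Projecting $A$ spectrally onto the graph of $E$ and multiplying by $g(\hat k)\mu_{\hat k}(\{E(\hat k)\})^{-1/2}$ defines an isometry $g\mapsto X(g)$ from $L^2(K)$ to $\mathcal H$. It satisfies
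$$\alpha_t\mathcal T_xX(g)=X(e^{itE+ik\cdot x}g).$$
Consider the triples $(k,k',p)$, with all four arguments below in $K$, such that
$$E(k+p)-E(k)=E(k'+p)-E(k').\tag{10}$$

*If these triples have positive measure, there is a soliton.* We use self-correction as in Ref. [24]. Fixing a suitable $k'$, we have $E(k+p)=E(k)+G(p)$ on a set of pairs of positive measure. Near a density point, this holds on more than $99\%$ of a product of cubes $I\times I'$.

For small $u$, it then holds at both $(k+u,p)$ and $(k,p+u)$ for more than $97\%$ of pairs. For these pairs,
$$E(k+u)-E(k)=G(p+u)-G(p).$$
Fixing $p$, the left side takes a single value $\varphi(u)$ for more than $97\%$ of $k\in I$. Intersecting three such sets gives $\varphi(u+u')=\varphi(u)+\varphi(u')$ near zero. Being measurable, $\varphi$ is linear there: $\varphi(u)=v\cdot u$.

By Fubini's theorem, $E(k)=\omega_0+v\cdot k$ on a set $K'$ of positive measure. Then
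$$\mathcal T_{-[vt]}\alpha_tX(1_{K'})=e^{i\omega_0t}e^{i\hat k\cdot(vt-[vt])}X(1_{K'})$$
stays in a compact set, so $X(1_{K'})$ is a soliton.

*Otherwise the band is a classical Gaussian field.* For bounded $g$, the sum of the fourth powers of the moduli of the Fourier coefficients of $e^{itE}g$ has a time average given by an integral over the solutions of (10). If these form a null set, the largest coefficient tends to zero in mean. By density this holds for all $g\in L^2(K)$.

Put $Y(g)=X(g)+X(g)^\dagger$. This is a self-adjoint operator affiliated with the von Neumann algebra of the trace representation. Choose representatives $P_j$ of the strings modulo translations. The coefficients of $\alpha_tX(g)$ on the translates of $P_j$ are the Fourier coefficients of $e^{itE}g\xi_j$, for functions $\xi_j$ with $\sum_j|\xi_j|^2=1$ on $K$.

We can therefore truncate in $j$, uniformly in $t$. To any accuracy in $\|\cdot\|_2$, we approximate $\alpha_tY(g)$ by a finite sum $Z_t=\sum_xz_x$ of traceless Hermitian terms of fixed range. These satisfy $\sum_x\|z_x\|^2\le c$, and $\zeta=\max_x\|z_x\|\to0$ along a sequence of times. The sequence can be chosen jointly for $g$ and a second function $g'$, with approximant $Z_t'$.

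In $\tau(Z_t^m)$, group the factors by overlapping supports. Single factors give zero, groups of three or more contribute $O(\zeta)$, and pairs give the Gaussian moment up to $O(\zeta)$. Distant terms of $[Z_t,Z'_t]$ are orthogonal, so $\|[Z_t,Z'_t]\|_2=O(\zeta)$. Now use invariance of $\tau$ together with
$$\|e^{iY}-e^{iZ}\|_2\le\|Y-Z\|_2,\qquad\|[e^{iZ},e^{iZ'}]\|_2\le\|[Z,Z']\|_2 .$$
Removing the truncation shows that the $Y(g)$ commute and are jointly Gaussian.

*Such a field has too much entropy.* Let $Y_x=\mathcal T_xY(1_K)$ for $x$ in a cube $V$. Since $K\cap(-K)=\emptyset$, the covariance matrix has norm at most one and diagonal $2|K|$. It thus has $m\ge|K||V|$ eigenvalues of at least $|K|$.

Discretise by setting $\hat Y_x=\lfloor Y_x/\delta\rfloor$. Each cell lies in a ball of radius $\delta\sqrt{|V|}$. Projecting onto the $m$ eigenvectors bounds its probability by
$$(2\pi|K|)^{-m/2}\big(2\pi e\delta^2|V|/m\big)^{m/2}\le\big(e\delta^2/|K|^2\big)^{m/2}.$$
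For small $\delta$ the Shannon entropy therefore obeys
$$S(\hat Y)\ge|K||V|\log\frac{|K|}{\sqrt e\,\delta}.\tag{11}$$

Choose a local Hermitian $B$ with $\|Y_0-B\|_2\le\delta$. Let $V^+$ be the union of the supports of $\mathcal T_xB$ for $x\in V$. Conditioning $\tau$ on the spectral projections of $\hat Y$ defines a classical-quantum state of $\hat Y$ and the spins in $V^+$.

Measuring $\mathcal T_xB/\delta$ and rounding predicts $\hat Y_x$ with an integer error of second moment at most $(2+\frac12)^2$. Such an error has entropy less than $3$. Data processing and strong subadditivity give
$$S(\hat Y)\le I(\hat Y:V^+)+\sum_{x\in V}S(\hat Y_x|V^+)\le|V^+|\log q+3|V| .$$
Letting $V$ grow and then $\delta\to0$ contradicts (11). The solutions of (10) therefore have positive measure, and a soliton exists. $\square$

## Interacting models and their perturbations

Consider impenetrable particles with $m$ colours, so that $q=m+1$, governed by
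$$H=\sum_x\sum_{i=1}^m\big(|i,0\rangle\langle0,i|+|0,i\rangle\langle i,0|\big)_{x,x+1}.\tag{12}$$
For $m=1$ this is the XX chain. For $m=2$ it is the spin form of the infinitely repulsive Fermi-Hubbard chain. Its separation of charge and colour underlies determinant formulas for correlation functions [25] and exact solutions of particular quenches [26]. We use the same separation.

**Theorem 4.** *The chains (12), and arrays of parallel such chains in $\mathbb Z^d$, satisfy (a)–(e).*

*Proof.* Correlations of strings factorise over parallel chains. By Theorem 3, it suffices to show for matrix units $A,B$ on an interval $[0,r]$ that
$$\sup_x\big|\tau\big((\mathcal T_xA)^\dagger\alpha_tB\big)-\tau(A^\dagger)\tau(B)\big|\to0 .\tag{13}$$
We may assume that both change the particle number by the same amount $\nu$, since otherwise both terms vanish. We compute on an open chain, whose length is sent to infinity first.

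A configuration consists of an occupation pattern and a word of colours. The Hamiltonian leaves the word fixed and moves the pattern by free-fermion hopping. The trace induces on patterns the product state $\langle\cdot\rangle_p$ of density $p=m/q$.

Let $N_x$ count particles to the left of $x$. The operator $\mathcal T_xA$ acts on the pattern by a local operator $\hat A_x$, and replaces a subword beginning after position $N_x$. The same holds for $B$ at position $N_0$. Let $\chi(j-j')$ be the probability that, for a random word, these replacements at positions $j$ and $j'$ are both allowed and give the same result.

If $m=1$ or $\nu=0$, then $\chi$ equals a constant $\chi_\infty$ for large $|j-j'|$. Otherwise the intervening letters must have period $|\nu|$, so $\chi$ decays exponentially to $\chi_\infty=0$. Thus $\chi$ is the Fourier transform of a measure $\chi_\infty\delta_0+f(\lambda)\,d\lambda$ with bounded $f$. The correlation in (13) is the integral, against this measure, of
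$$\big\langle\hat A_x^\dagger\,e^{i\lambda N_x}e^{-i\lambda N_0(t)}\hat B(t)\big\rangle_p .\tag{14}$$

Passing to local fermion operators by the Jordan-Wigner transformation replaces $\lambda$ with $\lambda'=\lambda+\pi\nu$. The exponentials then form the second quantisation $\hat U$ of $U=e^{i\lambda'n_x}e^{-i\lambda'n_0(t)}$, where $n_x$ is the one-particle projection onto sites left of $x$.

Commute $\hat U$ to the right and normal-order. The non-vanishing terms are boundedly many expectations of the form
$$\big\langle c^\dagger(f_1)\cdots c^\dagger(f_l)\,c(g_l)\cdots c(g_1)\,\hat U\big\rangle_p,$$
with unit vectors $f_i,g_i$ and bounded $l$. In an eigenbasis of $U$, with eigenvalues $u_i$, such a term equals
$$\sum_{|I|=l}\det f_I\,\overline{\det g_I}\,\prod_{i\in I}pu_i\prod_{i\notin I}(1-p+pu_i).$$
The minors obey $\sum_I|\det f_I\det g_I|\le1$, and $|1-p+pu_i|^2=1-p(1-p)|1-u_i|^2$. Hence (14) is bounded in modulus by $c\exp\big(-\frac12p(1-p)\|U-1\|_{\rm HS}^2\big)$.

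Let $\varrho_y(t)$ be the diagonal entries of the projection $n_0(t)$. Keeping only off-diagonal entries gives
$$\|U-1\|_{\rm HS}^2=|e^{i\lambda'}-1|^2\,\|n_x-n_0(t)\|_{\rm HS}^2\ge|e^{i\lambda'}-1|^2\sum_y\varrho_y(1-\varrho_y).$$
On the infinite chain, $\varrho_y$ falls from one to zero in steps given by the squared Bessel functions $J_y(2t)^2$. These tend to zero uniformly in $y$, so the sum diverges as $t\to\infty$.

Thus (14) tends to zero uniformly in $x$ unless $\lambda'\in2\pi\mathbb Z$. By dominated convergence, only the atom at $\lambda=0$ can contribute, and only for even $\nu$. There, Wick's theorem and the uniform decay of $J_y(2t)$ give the limit $\chi_\infty\langle\hat A^\dagger\rangle_p\langle\hat B\rangle_p=\tau(A^\dagger)\tau(B)$. $\square$

A chemical potential only multiplies these correlations by phases. Theorem 2 therefore applies, for instance, to the XX chain in a non-zero field started from random $\sigma^x$ configurations.

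Since (a) involves only finite times, the conclusion of Theorem 1 is stable under perturbations.

**Corollary.** *Let $H$ be translation invariant and without solitons, and fix $r$, $\varepsilon>0$ and the range $a$. There are $T$, $L_0$ and $\lambda>0$ such that every $H'=\sum_xh'_x$ of range $a$ with $\|h'_x-h_x\|\le\lambda$ satisfies*
$$\frac1T\int_{t_0}^{t_0+T}\Delta_r(t)\,dt\le\varepsilon\qquad\text{for all }L\ge L_0\text{ and all }t_0 .$$

*Proof.* Otherwise, for each $j$ there is a counterexample with $L\ge j$, $\lambda=1/j$ and $T=j!$. It also fails on some window of each integer length up to $j$. Along this sequence, the Lieb-Robinson bound and Duhamel's formula show that every $C_{r'}(t)$ converges to its unperturbed limit, uniformly for bounded $t$. The sequence then satisfies (a) but not (c), contradicting Theorem 1. $\square$

By Theorem 4, this covers the $t$-$J$ chain at small exchange, weakly coupled chains in any dimension, and XYZ chains in a field near the XX point. Generic members of the last family are provably non-integrable [27]. The bound holds long after the perturbation has changed the dynamics, and it makes no assumption on the perturbed spectrum.

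## Perspectives

For typical product states under local Hamiltonians, the decay of two-point functions, the growth of operator size and size-independent thermalisation are the same property. Conservation laws do not interfere as long as their slow modes have vanishing density.

Several limits should be kept in mind. The results concern infinite temperature and typical preparations, rather than each individual product state. The window length comes from an iteration over $n^2$ scales with $n=O(\log(1/\varepsilon))$, and its dependence on the accuracy is surely far from optimal. In the corollary, the admissible perturbation shrinks with $\varepsilon$. We have not shown that a generic finite-range Hamiltonian satisfies (a). For translation-invariant systems, Theorem 3 reduces that question to the exclusion of solitons.
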